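# Fluctuations of Randomly Rotated Matrix Sums: a Subordination Approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** Second order freeness describes the fluctuations of polynomial statistics of $\mathbf A+\mathbf U\mathbf B\mathbf U^\dagger$, where $\mathbf A$ and $\mathbf B$ are independent $N\times N$ Hermitian random matrices and $\mathbf U$ is Haar unitary. Diaz and Mingo extended such results to $C^1$ test functions under a Poincaré type inequality, and asked whether the sum inherits this inequality from its summands. We show that it does not, even when $\mathbf B$ is a standard GUE matrix, and we determine how much is lost. The variance of a Lipschitz statistic of the sum is $O(N^{2/3})$, and this order is attained. The central limit theorem holds on the Sobolev space $H^s$ for $s>3/2$, and can fail for a function that lies in $H^s$ for all $s<3/2$. The upper bounds follow from an averaged Poincaré inequality that is preserved by addition. We also characterize the limiting covariances of the Diaz–Mingo class and show that second order free convolution is well defined on them.

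## I. Introduction

Free probability computes the limiting spectrum of a sum of independent, randomly rotated matrices from the spectra of the summands [1]. Second order freeness does the same for the Gaussian fluctuations of the traces [2]–[4]. The latter theory is combinatorial and applies to polynomial test functions. To reach other Linear Spectral Statistics (LSS), one needs a variance bound that is uniform in the dimension.

Such bounds are available in several models. For $\mathbf A+\mathbf U\mathbf B\mathbf U^\dagger$ with deterministic $\mathbf A$ and $\mathbf B$, Pastur and Shcherbina [5] proved a variance bound and a Central Limit Theorem (CLT) for analytic test functions. Bao, Schnelli and Xu [6] treated mesoscopic scales in the same model, and Dallaporta and Février [7] studied deformed Wigner matrices. For Wigner matrices, Shcherbina [8] proved the CLT on $H^s$ for $s>3/2$, and Landon and Sosoe [9] lowered the exponent to $s>1/2$ in the bulk. Diaz and Mingo [10] gave a general framework. They showed that the inequality $\operatorname{Var}\operatorname{Tr}f(\mathbf A)\le K\|f'\|_\infty^2$, together with a bound on the operator norm, extends the polynomial CLT to $C^1$ functions. It also represents the limiting covariance by a function of bounded Fréchet variation. They asked whether the inequality passes from $\mathbf A$ and $\mathbf B$ to $\mathbf A+\mathbf U\mathbf B\mathbf U^\dagger$ [10, Q2], noting that a positive answer would define second order free convolution analytically. They also left open which covariances arise in their framework [10, Sec. 5].

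We are not aware of an answer to either question. The difficulty in the first is that the hypothesis controls only linear statistics of $\mathbf A$, while the mean spectrum of the sum is a nonlinear function of the spectrum of $\mathbf A$. We show that this nonlinearity destroys the inequality, and also the CLT for $C^1$ functions. We then prove that an average of the inequality over frequencies is preserved, with a constant independent of $N$. This gives the sharp growth rate $N^{2/3}$ for Lipschitz statistics and the sharp Sobolev threshold $3/2$ for the CLT. Finally, we answer the second question and use the answer to define the convolution.

Section II describes the model and the known results that we use. Section III states the lower and upper variance bounds, and Section IV derives the averaged inequality. Section V treats the limiting covariance and the CLT. Section VI concludes, and the Appendices contain the remaining proofs.

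*Notations.* Matrices and vectors are bold-face, $(\cdot)^\dagger$ is the conjugate transpose, and $\operatorname{tr}=\operatorname{Tr}/N$. The number of eigenvalues of $\mathbf A$ in $(-\infty,t]$ is $n_{\mathbf A}(t)$. For complex variables, $\operatorname{Var}X=\mathbb E|X-\mathbb EX|^2$. We write $\|\cdot\|_p$ for the norm of $L^p(\mathbb R)$ and $\|f\|_{[M]}=\sup_{|x|\le M}|f(x)|$. The Fourier transform is $\hat f(\omega)=\int f(t)e^{-i\omega t}dt$, and $\|f\|_{H^s}^2=\int(1+\omega^2)^s|\hat f(\omega)|^2d\omega$. The letter $C$ denotes an absolute constant, unless subscripts show its dependence on parameters.

## II. Randomly Rotated Sums

### A. Matrix Model

An ensemble is a sequence of $N\times N$ Hermitian random matrices, and we suppress the index $N$. Given ensembles $\mathbf A$ and $\mathbf B$ and a Haar unitary matrix $\mathbf U$, all independent, we study

$$\mathbf Q=\mathbf A+\mathbf U\mathbf B\mathbf U^\dagger .$$

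**Definition 1** ([2]). An ensemble $\mathbf A$ has the second order limit distribution $(\mu_{\mathbf A},\rho_{\mathbf A})$ if, for all real polynomials $p$ and $q$,

$$\mathbb E\operatorname{tr}p(\mathbf A)\to\int p\,d\mu_{\mathbf A},\qquad \operatorname{Cov}\big(\operatorname{Tr}p(\mathbf A),\operatorname{Tr}q(\mathbf A)\big)\to\rho_{\mathbf A}(p,q),$$

and all joint cumulants of order at least three of traces of polynomials tend to zero.

If $\mathbf A$ and $\mathbf B$ have second order limit distributions, then so does $\mathbf Q$ [3]. It depends only on those of $\mathbf A$ and $\mathbf B$, and is obtained by adding their first and second order $R$-transforms [4].

### B. Regularity Assumptions

Following [10], we consider three assumptions on an ensemble $\mathbf A$.

- **A0)** $\mathbf A$ has a second order limit distribution.
- **A1)** There is an $M$ such that $N^8\Pr\{\|\mathbf A\|>M\}\to0$.
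- **A2)** There is a $K$ such that $\operatorname{Var}\operatorname{Tr}f(\mathbf A)\le K\|f'\|_\infty^2$ for all $N$ and all real $f\in C^1(\mathbb R)$.

In [10], A0 requires only the two limits in Definition 1, and the condition on higher cumulants is added for the CLT. All our examples satisfy the stronger form. By enlarging $M$, we assume that $\Pr\{\|\mathbf A\|>M\}\le1/2$ for every $N$. By mollification, A2 extends to Lipschitz functions.

Under A0–A2, Diaz and Mingo proved that

$$\rho_{\mathbf A}(p,p)\le K\|p'\|_{[M]}^2, \tag{1}$$

and that the CLT holds for polynomially bounded $C^1$ functions [10, Th. 6, Prop. 12]. The normalized GUE, with entries of variance $1/N$, satisfies A0–A2 with $K=1$ and any $M>2$ [10, Sec. 4.1]. We also use the following consequence of the Poincaré inequality on the unitary group [5, Ch. 10], [10, Sec. 4.3]: on the event $\|\mathbf A\|,\|\mathbf B\|\le M$,

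$$\operatorname{Var}\big(\operatorname{Tr}f(\mathbf Q)\mid\mathbf A,\mathbf B\big)\le CM^2\|f'\|_{[2M]}^2. \tag{2}$$

Assumptions A0 and A1 pass from the summands to $\mathbf Q$, and by (2) so does A2 when the summands are bounded and deterministic. The question of [10] is whether A2 passes to $\mathbf Q$ in general.

## III. Variance of Linear Spectral Statistics

This section first gives a negative answer to that question. It then introduces a weaker inequality that is stable under addition, and deduces upper bounds that match the counterexamples.

### A. Failure of the Poincaré Inequality

**Proposition 1.** Let $0\le\alpha\le2/3$, and let $\mathbf B$ be $N^{-\alpha/2}$ times a normalized GUE matrix. There exist an ensemble $\mathbf A$ satisfying A0–A2, with $\|\mathbf A\|\le4$ and $\rho_{\mathbf A}=0$, frequencies $\omega_N\asymp N^{2(1+\alpha)/5}$, and a constant $c>0$, such that for all large $N$

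$$\operatorname{Var}\operatorname{Tr}e^{i\omega_N\mathbf Q}\ge c\,\omega_N^3. \tag{3}$$

In particular, $\sup_{\|f'\|_\infty\le1}\operatorname{Var}\operatorname{Tr}f(\mathbf Q)\ge c\,\omega_N/2$, so $\mathbf Q$ does not satisfy A2.

*Proof.* See Appendix A. ∎

The lower bound has order $N^{2/5}$ for the standard GUE, and order $N^{2/3}$ for $\alpha=2/3$.

The mechanism is as follows. The nonzero eigenvalues of $\mathbf A$ form many small groups. A fair coin decides whether the groups are rearranged independently or left alone. The mean spectrum of $\mathbf A$ is the same in both cases. After $\mathbf B$ is added, each cluster of equal eigenvalues spreads in a way that is nonlinear in its size. The mean spectrum of $\mathbf Q$ therefore reveals the coin, and a single fixed test function can detect it.

**Corollary 1.** For the ensembles of Proposition 1, there is a real, compactly supported $f\in C^1(\mathbb R)$ with the following properties. It belongs to $H^s$ for every $s<3/2$. Along a subsequence of dimensions, $\operatorname{Var}\operatorname{Tr}f(\mathbf Q)\to\infty$, and the standardized statistic converges in law to the uniform distribution on $\{-1,1\}$.

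*Proof.* See Appendix B. ∎

### B. Averaged Poincaré Inequality and Variance Bounds

Let

$$v_{\mathbf A}(\omega)=\omega^{-2}\operatorname{Var}\operatorname{Tr}e^{i\omega\mathbf A}.$$

Assumption A2 gives $v_{\mathbf A}\le2K$. By (3), boundedness of $v$ is not preserved by addition. Boundedness on average is preserved.

**Definition 2.** An ensemble $\mathbf A$ satisfies the averaged Poincaré inequality with constant $K$ if, for all $N$ and all $L>0$,

$$\int_{-L}^{L}v_{\mathbf A}(\omega)\,d\omega\le KL. \tag{4}$$

**Proposition 2.** Suppose that $\|\mathbf A\|,\|\mathbf B\|\le M$ almost surely and that both ensembles satisfy (4) with constant $K$. Then $\mathbf Q$ satisfies (4) with constant $C(K+M^2)$.

*Proof.* Section IV deduces this from a comparison of mean counting functions. ∎

Proposition 2 needs no convergence of the spectra and no regularity of their limits. Its conclusion has the same form as its hypothesis, so it can be iterated.

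**Corollary 2.** Let $\mathbf A$ and $\mathbf B$ satisfy A1 and A2, and let $s>3/2$. For every $N$,

$$\operatorname{Var}\operatorname{Tr}f(\mathbf Q)\le C_{K,M}\,N^{2/3}\|f'\|_\infty^2, \tag{5}$$

$$\operatorname{Var}\operatorname{Tr}f(\mathbf Q)\le C_{K,M,s}\,\|f\|_{H^s}^2. \tag{6}$$

The same bounds hold for a sum of any fixed number of independent, independently rotated ensembles that satisfy A1 and A2.

*Proof.* See Appendix C. ∎

The exponent $2/3$ in (5) is optimal by Proposition 1. The threshold $3/2$ in (6) is optimal by Corollary 1, already for the standard GUE. This differs from the Wigner case, where the same threshold in [8] could later be lowered [9].

## IV. Comparison of Mean Counting Functions

This section proves Proposition 2. The main step is a deterministic estimate for the dependence of the mean spectrum of the sum on the spectrum of one summand.

Let $\mathbf W$ be a bounded Hermitian random matrix whose law is invariant under conjugation by permutation matrices. For $\mathbf a\in\mathbb R^N$, put

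$$n_{\mathbf a}=n_{\operatorname{diag}(\mathbf a)},\qquad m_{\mathbf a}(t)=\mathbb E\,n_{\operatorname{diag}(\mathbf a)+\mathbf W}(t).$$

Both are symmetric in the entries of $\mathbf a$. Let $P_\eta(t)=\eta/(\pi(t^2+\eta^2))$ be the Poisson kernel, and let $\Pi_\eta=\eta^{-1}\mathbf 1_{[0,\eta]}$.

**Lemma 1.** Let $\mathbf a,\mathbf a'\in[-M,M]^N$, $\xi=n_{\mathbf a}-n_{\mathbf a'}$ and $\zeta=m_{\mathbf a}-m_{\mathbf a'}$. For every $\eta>0$,

$$\|P_\eta*\zeta\|_2\le\|P_\eta*\xi\|_2+4\|\Pi_\eta*\xi\|_2+\sqrt2\,M\eta^{-1/2}. \tag{7}$$

*Proof.* See Appendix D. ∎

The proof moves the eigenvalues in two stages. Displacements longer than $\eta$ are handled by monotonicity, with the truncation argument for order preserving maps of Crandall and Tartar [11]. For free convolution itself, the monotonicity is due to Bercovici and Voiculescu [12]. Short displacements are handled by Littlewood's subordination principle [13]. Here Schur complements take the place of the subordination functions of [14]; see [15] for approximate subordination in finite dimension.

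We now turn to Proposition 2. Let $\mathbf A'$ be an independent copy of $\mathbf A$, and let $\xi=n_{\mathbf A}-n_{\mathbf A'}$. Integration by parts gives

$$\operatorname{Tr}f(\mathbf A)-\operatorname{Tr}f(\mathbf A')=-\int f'(t)\xi(t)\,dt. \tag{8}$$

Hence $\mathbb E|\hat\xi(\omega)|^2=2v_{\mathbf A}(\omega)$. Both $|\hat P_\eta|^2$ and $|\hat\Pi_\eta|^2$ are at most $4\min\{1,(\eta\omega)^{-2}\}$. Plancherel's identity and (4), applied on the intervals $|\omega|\le2^j/\eta$, therefore yield

$$\mathbb E\|P_\eta*\xi\|_2^2+\mathbb E\|\Pi_\eta*\xi\|_2^2\le CK/\eta. \tag{9}$$

Define $\Phi_f(\mathbf A,\mathbf B)=\mathbb E[\operatorname{Tr}f(\mathbf Q)\mid\mathbf A,\mathbf B]$. This is a function of the two spectra, and it is symmetric in its two arguments. We split the variance as

$$\operatorname{Var}\operatorname{Tr}f(\mathbf Q)=\mathbb E\operatorname{Var}\big(\operatorname{Tr}f(\mathbf Q)\mid\mathbf A,\mathbf B\big)+\operatorname{Var}\Phi_f(\mathbf A,\mathbf B). \tag{10}$$

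A conditional splitting of this kind is used in [16] for products of Wishart matrices.

Let $\zeta_{\mathbf A}$ be the function $\zeta$ of Lemma 1 for the spectra of $\mathbf A$ and $\mathbf A'$, with $\mathbf W=\mathbf U\mathbf B\mathbf U^\dagger$ and $\mathbf B$ fixed. Define $\zeta_{\mathbf B}$ by exchanging the roles of the summands. For $f(t)=e^{-i\omega t}$, we have

$$\Phi_f(\mathbf A,\mathbf B)-\Phi_f(\mathbf A',\mathbf B)=i\omega\hat\zeta_{\mathbf A}(\omega).$$

Apply (2) to the first term of (10) and the Efron–Stein inequality to the second. This gives

$$v_{\mathbf Q}(\omega)\le CM^2+\tfrac12\mathbb E|\hat\zeta_{\mathbf A}(\omega)|^2+\tfrac12\mathbb E|\hat\zeta_{\mathbf B}(\omega)|^2 .$$

Since $\hat P_\eta(\omega)=e^{-\eta|\omega|}$, the bounds (7) and (9) with $\eta=1/L$ give

$$\mathbb E\int_{-L}^L|\hat\zeta_{\mathbf A}(\omega)|^2d\omega\le2\pi e^2\,\mathbb E\|P_{1/L}*\zeta_{\mathbf A}\|_2^2\le C(K+M^2)L .$$

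The same bound holds for $\zeta_{\mathbf B}$, and Proposition 2 follows.

## V. Asymptotic Distribution

This section shows that the failure of A2 leaves no trace in the limiting covariance. We then identify that covariance as the variance in the CLT for $H^s$ functions.

### A. Second Order Free Convolution

Call a pair $(\mu,\rho)$ *admissible* if, for some $M$ and $K$,

- $\mu$ is a probability measure on $[-M,M]$, and
- $\rho$ is a symmetric positive semidefinite bilinear form on real polynomials with $\rho(p,p)\le K\|p'\|_{[M]}^2$.

Such a form extends by continuity to $C^1[-M,M]$. It can be written as $\rho(f,g)=\Gamma(f',g')$, with $\Gamma$ a bounded form on $C[-M,M]$. By Fréchet's theorem [10, Th. 5], $\Gamma$ is integration against a function of bounded Fréchet variation.

**Proposition 3.**

(a) A pair is the second order limit distribution of an ensemble satisfying A0–A2 if and only if it is admissible.

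(b) If $\mathbf A$ and $\mathbf B$ satisfy A0–A2, then $(\mu_{\mathbf Q},\rho_{\mathbf Q})$ is admissible, with

$$\rho_{\mathbf Q}(p,p)\le(2K+CM^2)\|p'\|_{[2M]}^2 .$$

*Proof.* See Appendix E. ∎

Part (a) answers the realization question of [10, Sec. 5]: symmetry and positivity are the only constraints. Together, the two parts define second order free convolution on admissible pairs. One realizes two pairs by independent ensembles and takes the limit distribution of their rotated sum. The result does not depend on the realizations, by Section II-A. It is again the limit of an ensemble satisfying A0–A2, although that ensemble need not be the sum itself.

### B. Central Limit Theorem

**Proposition 4.** Let $\mathbf A$ and $\mathbf B$ satisfy A0–A2, and let $f\in H^s$ be real, with $s>3/2$. Then $\operatorname{Var}\operatorname{Tr}f(\mathbf Q)\to\rho_{\mathbf Q}(f,f)$, and

$$\operatorname{Tr}f(\mathbf Q)-\mathbb E\operatorname{Tr}f(\mathbf Q)\Longrightarrow\mathcal N\big(0,\rho_{\mathbf Q}(f,f)\big).$$

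*Proof.* See Appendix F. ∎

For the function of Corollary 1, the number $\rho_{\mathbf Q}(f,f)$ is finite by Proposition 3, but it does not describe the fluctuations of $\operatorname{Tr}f(\mathbf Q)$. Each summand satisfies the CLT for this function, and the sum does not.

## VI. Conclusions

The Poincaré type inequality of Diaz and Mingo is not preserved by randomly rotated sums. Its constant can grow like $N^{2/3}$, and no faster. The frequency average of the inequality is preserved, and this gives the CLT on $H^s$ above the optimal threshold $s=3/2$. The limiting covariances are exactly the positive semidefinite forms of bounded Fréchet variation, and they are closed under second order free convolution. We have not determined whether the CLT holds for all functions in $C^1\cap H^{3/2}$.

## Appendix A: Proof of Proposition 1

*Construction.* Put $\delta=N^{-\alpha}$, and let $\kappa\in(0,1/2)$ be a small absolute constant, to be fixed below. For large $N$, define

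$$r=\big\lfloor(\kappa N/\delta)^{1/5}\big\rfloor,\quad \omega=\Big(\frac{\kappa N}{\delta r}\Big)^{1/2},\quad J=\lfloor\omega/8\rfloor,\quad R=4Jr,\quad \tau=\delta\Big(1-\frac RN\Big).$$

Then $r^2\le\omega$ and $\omega/r^2\to1$. Since $\alpha\le2/3$, we also have $R\le\frac12(\kappa N/\delta)^{3/5}\le N/2$. For the finitely many small $N$, take $\mathbf A=0$.

The function $\psi(u)=u+\tau/u$ satisfies $3/4\le\psi'\le1$ on $[2,3]$, and $\psi(3)-\psi(2)\ge5/6$. Hence $[2,3]$ contains at least $J$ points $c$ with $\omega\psi(c)\in2\pi\mathbb Z$. Let $c_1<\dots<c_J$ be the smallest ones. They satisfy

$$\omega|c_k-c_l|\ge2\pi|k-l|. \tag{11}$$

Let $\sigma\in\{0,1\}$ and $\beta_1,\dots,\beta_J\in\{-1,1\}$ be independent and uniform. The diagonal matrix $\mathbf A$ has $N-R$ zero eigenvalues. For each $k$, it has the eigenvalues $c_k-1/\omega$, $c_k$ and $c_k+1/\omega$ with multiplicities

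$$(r,2r,r)+\sigma\beta_k\,(r,-2r,r).$$

*The assumptions.* Clearly $\|\mathbf A\|\le4$, and

$$\operatorname{Tr}f(\mathbf A)-\mathbb E\operatorname{Tr}f(\mathbf A)=\sigma r\sum_{k}\beta_k\big[f(c_k-1/\omega)-2f(c_k)+f(c_k+1/\omega)\big].$$

The variance is at most $2r^2J\omega^{-2}\|f'\|_\infty^2\le\|f'\|_\infty^2/4$, which is A2. For a polynomial $f$, the right side is deterministically $O(rJ/\omega^2)=o(1)$. All cumulants of order at least two therefore tend to zero.

If $\alpha<2/3$, then $R/N\to0$ and $\mu_{\mathbf A}$ is the point mass at zero. If $\alpha=2/3$, then $R/N\to\kappa^{3/5}/2$ and $\tau\to0$, and the $c_k$ become uniformly distributed on $[2,2+\pi/4]$. Thus A0 holds in both cases, with $\rho_{\mathbf A}=0$.

*An exact formula.* Let

$$D_N(f)=\mathbb E[\operatorname{Tr}f(\mathbf Q)\mid\sigma=1]-\mathbb E[\operatorname{Tr}f(\mathbf Q)\mid\sigma=0].$$

Since $\operatorname{Var}\operatorname{Tr}f(\mathbf Q)\ge|D_N(f)|^2/4$, it suffices to prove that

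$$|D_N(e^{i\omega\,\cdot})|\ge c'\omega^{3/2}. \tag{12}$$

Put $h=i\omega\delta/N$, so that $rh\omega=i\kappa$ and $(N-R)h=i\omega\tau$. For fixed $\mathbf A$ with eigenvalues $a_j$, the formula of Brézin and Hikami [17] states that

$$\mathbb E_{\mathbf B}\operatorname{Tr}e^{i\omega(\mathbf A+\mathbf B)}=\frac{e^{-\omega^2\delta/(2N)}}{h}\oint e^{i\omega u}\prod_{j=1}^N\Big(1+\frac h{u-a_j}\Big)\frac{du}{2\pi i}, \tag{13}$$

where the contour encloses all the $a_j$.

We use as contour the circle $\mathcal C_0=\{|u|=\sqrt\tau\}$ together with the circles $\mathcal C_k=\{|u-c_k|=2/\omega\}$, $1\le k\le J$. By (11) they are disjoint, and $w_l=\omega(u-c_l)$ satisfies $|w_l|\ge2$ on all of them.

Set $\lambda(w)=r\log(1+i\kappa/(rw))$. Group $l$ contributes the factor $\exp(\Lambda_l+\sigma\beta_lV_l)$ to the product in (13), where

$$\Lambda_l=\lambda(w_l-1)+2\lambda(w_l)+\lambda(w_l+1),\qquad V_l=\lambda(w_l-1)-2\lambda(w_l)+\lambda(w_l+1).$$

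Averaging over the signs gives

$$D_N(e^{i\omega\,\cdot})=\frac{e^{-\kappa/(2r)}}h\sum_{k=0}^JI_k, \tag{14}$$

where

$$I_k=\oint_{\mathcal C_k}e^{i\omega u}\Big(1+\frac hu\Big)^{N-R}e^{\sum_l\Lambda_l}\Big(\prod_l\cosh V_l-1\Big)\frac{du}{2\pi i}.$$

With $q(w)=2/(w(w^2-1))$, expansion of the logarithm gives

$$\Lambda_l=\frac{4i\kappa}{w_l}+O\big(\kappa|w_l|^{-2}\big),\qquad V_l=i\kappa\,q(w_l)+O\big(\kappa^2|w_l|^{-2}\big). \tag{15}$$

Here and below the implied constants are absolute, once $N$ is large in terms of $\kappa$.

*The circle $\mathcal C_0$.* On this circle $\tau/u=\bar u$. The inequality $|1+x|\le\exp(\operatorname{Re}x+|x|^2/2)$ then gives

$$|e^{i\omega u}(1+h/u)^{N-R}|\le e^{\kappa/(2r)}.$$

Moreover $|w_l|\ge\omega$, so (15) gives $\sum_l\Lambda_l=O(1)$ and $\sum_l|V_l|^2=O(\omega^{-3})$. Hence $I_0=O(\omega^{-3})$.

*The other circles.* Write $u=c_k+w/\omega$ with $|w|=2$. We have $N|h|^2\le\kappa/r$ and $\omega\psi(c_k)\in2\pi\mathbb Z$. Therefore

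$$e^{i\omega u}(1+h/u)^{N-R}=e^{i\omega\psi(u)+O(\kappa/r)}=e^{i\psi'(c_k)w}\,(1+O(\kappa)).$$

Let $\theta_k=\sum_{l\ne k}1/(\omega(c_k-c_l))$, which is real. By (11) and (15),

$$\sum_l\Lambda_l=4i\kappa\theta_k+O(\kappa),\qquad \prod_l\cosh V_l-1=-\frac{\kappa^2}2\sum_lq(w_l)^2+O(\kappa^3).$$

For $l\ne k$, the function $q(w_l)$ is analytic in $|w|\le2$, so these terms drop out of the leading integral. We obtain

$$I_k=-\frac{\kappa^2}{2\omega}\,e^{4i\kappa\theta_k}\Big(F(\psi'(c_k))+O(\kappa)\Big),$$

where

$$F(p)=\oint_{|w|=2}e^{ipw}q(w)^2\frac{dw}{2\pi i}=4i\sum_{j\ge0}\frac{(-1)^j(j+1)\,p^{2j+5}}{(2j+5)!}.$$

For $3/4\le p\le1$, the series alternates with decreasing terms. Thus $F(p)/i\ge4p^5/126>1/200$.

It remains to control the phases. By the Hilbert inequality of Montgomery and Vaughan [18], a matrix with zero diagonal and entries $1/(x_k-x_l)$ has norm at most $\pi/d$ if the real points $x_k$ are $d$-separated. With (11), this gives $\sum_k\theta_k^2\le J/4$. Hence $\sum_k|e^{4i\kappa\theta_k}-1|\le2\kappa J$, and

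$$\Big|\sum_{k=1}^JI_k\Big|\ge\frac{\kappa^2J}{2\omega}\Big(\frac1{200}-C\kappa\Big).$$

Fix $\kappa$ so that $C\kappa\le1/400$. The right side is then bounded below by a positive constant, so $I_0$ is negligible. Since $|h|\omega=\kappa/r$, formula (14) gives $|D_N(e^{i\omega\,\cdot})|\ge\kappa rJ/1000$ for large $N$. As $rJ\sim\omega^{3/2}/8$, this proves (12) and (3). The last claim of the proposition follows by taking $f(x)=\cos(\omega x)/\omega$ or $f(x)=\sin(\omega x)/\omega$.

## Appendix B: Proof of Corollary 1

Let $\mathcal X$ be the Fréchet space of real functions supported in $[-7,7]$ that belong to the Hölder space $C^{1,\gamma}$ for every $\gamma<1/2$. It is contained in $H^s$ for every $s<3/2$. Each $D_N$ is a continuous linear functional on $\mathcal X$.

Choose a smooth $\chi\in\mathcal X$ equal to one on $[-6,6]$, and put

$$f_N(x)=\omega_N^{-3/2}(\log\omega_N)\,\chi(x)e^{i\omega_Nx}.$$

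The real and imaginary parts of $f_N$ tend to zero in $\mathcal X$. The event $\|\mathbf Q\|>6$ has exponentially small probability, so (12) gives $|D_N(f_N)|\to\infty$. The family $(D_N)$ is therefore not equicontinuous. By the Banach–Steinhaus theorem, there is an $f\in\mathcal X$ with $|D_N(f)|\to\infty$ along a subsequence.

Next we bound the variance given $\sigma$. Given $\mathbf A$, the Gaussian Poincaré inequality bounds the variance of $\operatorname{Tr}f(\mathbf Q)$ by $\|f'\|_\infty^2$. Lidskii's inequality gives, for Hermitian $\mathbf X$ and $\mathbf Y$,

$$|\operatorname{Tr}f(\mathbf X)-\operatorname{Tr}f(\mathbf Y)|\le\|f'\|_\infty\operatorname{Tr}|\mathbf X-\mathbf Y|. \tag{16}$$

Flipping one sign $\beta_k$ moves at most $4r$ eigenvalues of $\mathbf A$, each by $1/\omega$. By (16) and the Efron–Stein inequality, the signs contribute at most $4Jr^2\omega^{-2}\|f'\|_\infty^2\le\|f'\|_\infty^2/2$ to the variance given $\sigma$. Thus

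$$\operatorname{Tr}f(\mathbf Q)-\mathbb E\operatorname{Tr}f(\mathbf Q)=(\sigma-\tfrac12)D_N(f)+Z_N,\qquad \mathbb EZ_N^2\le\tfrac32\|f'\|_\infty^2.$$

Both claims follow along the subsequence.

## Appendix C: Proof of Corollary 2

*Truncation.* Let $\check{\mathbf A}$ be obtained by clipping the eigenvalues of $\mathbf A$ to $[-M,M]$. Clipping is $1$-Lipschitz, so $\check{\mathbf A}$ satisfies A2, and hence (4) with constant $4K$.

The variable $T=\operatorname{Tr}|\mathbf A-\check{\mathbf A}|$ is the LSS of the $1$-Lipschitz function $(|x|-M)_+$, so $\operatorname{Var}T\le K$. It vanishes with probability at least $1/2$. Hence $(\mathbb ET)^2\le\frac12\mathbb ET^2$, and $\mathbb ET^2\le2K$.

By (16), clipping a summand changes $\operatorname{Tr}f(\mathbf Q)$ by at most $\sqrt{2K}\|f'\|_\infty$ in $L^2$. Also $\|f'\|_\infty\le C_s\|f\|_{H^s}$ for $s>3/2$. We may therefore assume that all summands are bounded. Proposition 2, applied repeatedly if there are several summands, shows that $\mathbf Q$ satisfies (4) with some constant $K'$. Let $M'$ be a bound for $\|\mathbf Q\|$.

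*Proof of (6).* Fourier inversion and the Cauchy–Schwarz inequality give

$$\operatorname{Var}\operatorname{Tr}f(\mathbf Q)\le\frac{\|f\|_{H^s}^2}{4\pi^2}\int\frac{\omega^2v_{\mathbf Q}(\omega)}{(1+\omega^2)^s}\,d\omega .$$

By (4), the integral is at most $C_sK'\sum_{j\ge0}2^{j(3-2s)}$, which is finite.

*Proof of (5).* Let $\xi=n_{\mathbf Q}-n_{\mathbf Q'}$ for an independent copy $\mathbf Q'$. This function is supported in $[-M',M']$ and has total variation at most $2N$. Therefore

$$\|\xi\|_1\le\|\xi-\Pi_\eta*\xi\|_1+\|\Pi_\eta*\xi\|_1\le2N\eta+\sqrt{2M'+\eta}\,\|\Pi_\eta*\xi\|_2 .$$

Take $\eta=N^{-2/3}$ and apply (9) to $\mathbf Q$. This gives $\mathbb E\|\xi\|_1^2\le C_{K',M'}N^{2/3}$. By (8), the variance is at most $\frac12\|f'\|_\infty^2\,\mathbb E\|\xi\|_1^2$.

## Appendix D: Proof of Lemma 1

*Step 1: a contraction in $L^2$.* We claim that for all vectors $\mathbf a$ and $\mathbf a'$,

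$$\|m_{\mathbf a}-m_{\mathbf a'}\|_2\le\|n_{\mathbf a}-n_{\mathbf a'}\|_2. \tag{17}$$

Sort the vectors increasingly. For an integer $k\ge0$, the function $\min\{n_{\mathbf a},n_{\mathbf a'}+k\}$ is the counting function of a sorted vector $\tilde{\mathbf a}$.

Since $\tilde a_i\ge a_i$ for all $i$, Weyl's monotonicity theorem gives $m_{\tilde{\mathbf a}}\le m_{\mathbf a}$. Comparing traces gives

$$\int(m_{\mathbf a}-m_{\tilde{\mathbf a}})=\sum_i(\tilde a_i-a_i)=\int(\xi-k)_+ .$$

Also $\tilde a_{i+k}\ge a_i'$ for $i\le N-k$. After a permutation of the entries of $\tilde{\mathbf a}$, the matrix $\operatorname{diag}(\tilde{\mathbf a})-\operatorname{diag}(\mathbf a')$ thus has at most $k$ negative eigenvalues. The min-max principle gives $m_{\tilde{\mathbf a}}\le m_{\mathbf a'}+k$. Hence $(\zeta-k)_+\le m_{\mathbf a}-m_{\tilde{\mathbf a}}$, and

$$\int(\zeta-k)_+\le\int(\xi-k)_+ .$$

The left side is convex in $k$. The right side is affine between consecutive integers, because $\xi$ is integer valued. So the inequality holds for all real $k\ge0$. Integration over $k$ gives $\int\zeta_+^2\le\int\xi_+^2$. Exchanging $\mathbf a$ and $\mathbf a'$ treats the negative parts and proves (17).

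*Step 2: Littlewood's principle.* For a real, bounded, compactly supported function $\phi$, let

$$\mathcal G_\phi(z)=\int\frac{\phi(t)}{z-t}\,dt,\qquad \operatorname{Im}z>0 .$$

Write $\|g\|_{(\eta)}^2=\int|g(x+i\eta)|^2dx$. The imaginary part of $\mathcal G_\phi(\cdot+i\eta)$ is $-\pi P_\eta*\phi$, and its real part has the same $L^2$ norm. Hence

$$\|\mathcal G_\phi\|_{(\eta)}=\sqrt2\,\pi\|P_\eta*\phi\|_2. \tag{18}$$

Suppose that $\Omega$ is analytic in the upper half-plane, that $\operatorname{Im}\Omega(z)\ge\operatorname{Im}z$, and that $\Omega(iy)/(iy)\to1$ as $y\to\infty$. Then

$$\|\mathcal G_\phi\circ\Omega\|_{(\eta)}\le\|\mathcal G_\phi\|_{(\eta)}. \tag{19}$$

To see this, use the Poisson representation and Jensen's inequality. For $\operatorname{Im}z>0$ they give

$$|\mathcal G_\phi(\Omega(z+i\eta))|^2\le\frac1\pi\int\Big|\operatorname{Im}\frac1{\Omega(z+i\eta)-i\eta-y}\Big|\,|\mathcal G_\phi(y+i\eta)|^2dy .$$

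For real $y$, the fraction maps the upper half-plane into the lower one and is asymptotic to $1/z$ along the imaginary axis. It is therefore the Cauchy transform of a probability measure, and its imaginary part has integral $-\pi$ on every horizontal line. Integrate over $\operatorname{Re}z$ and let $\operatorname{Im}z\downarrow0$. Fatou's lemma gives (19).

*Step 3: short displacements.* Let $\mathbf a,\mathbf b\in[-M,M]^N$ satisfy $|a_i-b_i|\le\eta$ for all $i$. Put $\xi_1=n_{\mathbf a}-n_{\mathbf b}$ and $\zeta_1=m_{\mathbf a}-m_{\mathbf b}$. We claim that

$$\|P_\eta*\zeta_1\|_2\le\|P_\eta*\xi_1\|_2+\sqrt2\,M\eta^{-1/2}. \tag{20}$$

Fix $z=x+i\eta$, and let $\mathcal L(\mathbf y)=\mathbb E\operatorname{Tr}\log(z-\operatorname{diag}(\mathbf y)-\mathbf W)$. By (8), $\mathcal G_{\zeta_1}(z)=\mathcal L(\mathbf a)-\mathcal L(\mathbf b)$.

For $\theta\in[0,1]$, let $X_1,\dots,X_N$ be independent of each other and of $\mathbf W$, with $X_i=a_i$ with probability $\theta$ and $X_i=b_i$ otherwise. Let $\mathbf G^{[i,t]}$ be the resolvent at $z$ of $\operatorname{diag}(X_1,\dots,X_N)+\mathbf W$ after $X_i$ is replaced by $t$. Put $k_i(t)=\mathbb E\,G_{ii}^{[i,t]}$. Differentiating $\mathbb E\mathcal L(X_1,\dots,X_N)$ in $\theta$ gives

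$$\mathcal G_{\zeta_1}(z)=\int_0^1\sum_{i=1}^N\int_{a_i}^{b_i}k_i(t)\,dt\,d\theta. \tag{21}$$

By Schur's formula,

$$G_{ii}^{[i,t]}=\frac1{\Omega_i(z)-t},\qquad \Omega_i(z)=z-W_{ii}-\mathbf w_i^\dagger(z-\mathbf H_i)^{-1}\mathbf w_i .$$

Here $\mathbf H_i$ is $\operatorname{diag}(X_1,\dots,X_N)+\mathbf W$ with row and column $i$ removed, and $\mathbf w_i$ is column $i$ of $\mathbf W$ without its diagonal entry. The function $\Omega_i$ does not depend on $t$, and it satisfies the hypotheses of (19).

For fixed $\theta$, replace every $k_i$ in (21) by the average $\bar k=N^{-1}\sum_jk_j$. The resulting main term is

$$\int\xi_1(t)\bar k(t)\,dt=\frac1N\sum_j\mathbb E\,\mathcal G_{\xi_1}(\Omega_j(z)).$$

By (19) and Minkowski's inequality, its norm $\|\cdot\|_{(\eta)}$ is at most $\|\mathcal G_{\xi_1}\|_{(\eta)}$. The error of the replacement is

$$e(z)=\frac1N\sum_{i\ne j}\int_{a_i}^{b_i}\big(k_i(t)-k_j(t)\big)\,dt .$$

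For $i\ne j$, let $\tilde{\mathbf G}$ be the resolvent with $t$ in position $i$, with $X_i$ in position $j$, and with the other diagonal entries unchanged. By the permutation invariance of $\mathbf W$,

$$\mathbb E\tilde G_{ii}=k_j(t),\qquad \mathbb E|\tilde G_{ji}|^2=\mathbb E|G_{ij}^{[j,t]}|^2 .$$

The resolvent identity gives

$$k_i(t)-k_j(t)=\mathbb E\big[(X_j-X_i)\,G_{ij}^{[i,t]}\tilde G_{ji}\big].$$

Let $\mathcal I_i$ be the interval between $a_i$ and $b_i$. By the Cauchy–Schwarz inequality, $|e(z)|^2\le4M^2S_1(z)S_2(z)$, where

$$S_1=\frac1N\sum_{i,j}\int_{\mathcal I_i}\mathbb E|G_{ij}^{[i,t]}|^2dt,\qquad S_2=\frac1N\sum_{i,j}\int_{\mathcal I_i}\mathbb E|G_{ij}^{[j,t]}|^2dt .$$

We bound both with the Ward identity $\sum_j|G_{ij}|^2=\sum_j|G_{ji}|^2=|\operatorname{Im}G_{ii}|/\eta$. In $S_1$, sum over $j$ and use $\int|\operatorname{Im}G_{ii}(x+i\eta)|\,dx=\pi$:

$$\int S_1(x+i\eta)\,dx\le\frac\pi{N\eta}\sum_i|\mathcal I_i|\le\pi .$$

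In $S_2$, enlarge each $\mathcal I_i$ to $\mathbb R$ and sum over $i$:

$$S_2(z)\le\frac1{N\eta}\sum_j\mathbb E\int_{\mathbb R}\Big|\operatorname{Im}\frac1{\Omega_j(z)-t}\Big|\,dt=\frac\pi\eta .$$

Thus $\|e\|_{(\eta)}\le2\pi M\eta^{-1/2}$ for every $\theta$. With (18) and (21), this proves (20).

*Step 4: conclusion.* Sort $\mathbf a$ and $\mathbf a'$ increasingly. Let $b_i$ be the point of $[a_i-\eta,a_i+\eta]$ closest to $a_i'$. Then $\mathbf b\in[-M,M]^N$. Put $\xi_2=n_{\mathbf b}-n_{\mathbf a'}$, so that $\xi=\xi_1+\xi_2$.

An index $i$ contributes $+1$ to $\xi_2(t)$ only if $a_i+\eta\le t<a_i'$. Since the vectors are sorted, the number of such indices is

$$\big(n_{\mathbf a}(t-\eta)-n_{\mathbf a'}(t)\big)_+\le|\Pi_\eta*\xi(t)| .$$

An index contributes $-1$ only if $a_i'\le t<a_i-\eta$. The number of such indices is

$$\big(n_{\mathbf a'}(t)-n_{\mathbf a}(t+\eta)\big)_+\le|\Pi_\eta*\xi(t+\eta)| .$$

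Therefore $\|\xi_2\|_2\le2\|\Pi_\eta*\xi\|_2$. Apply (20) to the pair $(\mathbf a,\mathbf b)$ and (17) to the pair $(\mathbf b,\mathbf a')$. Convolution with $P_\eta$ is a contraction in $L^2$, so

$$\|P_\eta*\zeta\|_2\le\|P_\eta*\xi_1\|_2+\sqrt2M\eta^{-1/2}+\|\xi_2\|_2\le\|P_\eta*\xi\|_2+2\|\xi_2\|_2+\sqrt2M\eta^{-1/2}.$$

This is (7).

## Appendix E: Proof of Proposition 3

*Part (a).* Necessity follows from A1, from (1), and from the symmetry and positivity of covariances.

Conversely, let $(\mu,\rho)$ be admissible, with $\rho(f,g)=\Gamma(f',g')$. For large $N$, put $J=\lfloor N^{1/4}\rfloor$ and $r=\lfloor N^{1/2}\rfloor$; for small $N$, take $\mathbf A=0$. Let $-M=t_1<\dots<t_J=M$ be equally spaced, and let $\phi_1,\dots,\phi_J$ be the piecewise linear hat functions of this grid. Let $(g_k)$ be a centered Gaussian vector with covariance matrix $(\Gamma(\phi_k,\phi_l))$.

The diagonal matrix $\mathbf A$ has the eigenvalue $t_k+g_k/r$ with multiplicity $r$, for each $k$. Its other $N-Jr$ eigenvalues are deterministic points of $[-M,M]$ whose empirical distribution tends to $\mu$.

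Since $\mathbb Eg_k^2\le K$, assumption A1 holds with $M+1$. The derivative of $\operatorname{Tr}f(\mathbf A)$ with respect to $g_k$ is $d_k=f'(t_k+g_k/r)$. The Gaussian Poincaré inequality gives

$$\operatorname{Var}\operatorname{Tr}f(\mathbf A)\le\mathbb E\,\Gamma\Big(\sum_kd_k\phi_k,\sum_kd_k\phi_k\Big)\le K\|f'\|_\infty^2,$$

which is A2.

For a polynomial $p$, Taylor's formula shows that $\operatorname{Tr}p(\mathbf A)$ is a constant plus $\sum_kp'(t_k)g_k$, up to an error $O(J/r)=o(1)$ in every $L^m$, $m<\infty$. The linear term is Gaussian. Its variance tends to $\rho(p,p)$, because $\sum_kp'(t_k)\phi_k\to p'$ uniformly. Since $Jr=o(N)$, the first order limit is $\mu$. Hence A0 holds with the limit $(\mu,\rho)$.

*Part (b).* Let $\mathcal E$ be the event $\max\{\|\mathbf A\|,\|\mathbf B\|\}>M$. If $g$ is continuous and polynomially bounded, the convergence of the moments of $\mathbf Q$ gives $\mathbb E|\operatorname{Tr}g(\mathbf Q)|^4=O(N^4)$. By A1 and the Cauchy–Schwarz inequality,

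$$\mathbb E\big[|\operatorname{Tr}g(\mathbf Q)|^2\mathbf 1_{\mathcal E}\big]\to0. \tag{22}$$

In particular, $\mu_{\mathbf Q}$ is supported in $[-2M,2M]$.

Let $p$ be a real polynomial of degree $d$. By (2) and (22), the first term of (10) is at most $CM^2\|p'\|_{[2M]}^2+o(1)$.

For the second term, we use the Weingarten calculus [19]. For $N\ge d$, it gives

$$\Phi_p(\mathbf A,\mathbf B)=N\,\Psi_N\big(\operatorname{tr}\mathbf A,\dots,\operatorname{tr}\mathbf A^d;\operatorname{tr}\mathbf B,\dots,\operatorname{tr}\mathbf B^d\big).$$

Here $\Psi_N$ is a polynomial of degree at most $d$ whose coefficients converge to those of a polynomial $\Psi$. Define

$$p_{\mathbf A}(x)=\sum_{k=1}^d(\partial_k\Psi)\,x^k,\qquad p_{\mathbf B}(x)=\sum_{k=1}^d(\partial_{d+k}\Psi)\,x^k,$$

where the derivatives are evaluated at the moments of $\mu_{\mathbf A}$ and $\mu_{\mathbf B}$. By A0, all centered moments of $\operatorname{Tr}\mathbf A^k$ and $\operatorname{Tr}\mathbf B^k$ are bounded in $N$. The first order Taylor expansion of $N\Psi_N$ around the means therefore has a remainder $O(1/N)$ in $L^2$. By independence,

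$$\operatorname{Var}\Phi_p(\mathbf A,\mathbf B)\to\rho_{\mathbf A}(p_{\mathbf A},p_{\mathbf A})+\rho_{\mathbf B}(p_{\mathbf B},p_{\mathbf B}). \tag{23}$$

Fix $x\in[-M,M]$. Evaluate $\Phi_p$ on deterministic diagonal matrices with entries $a_i,b_i\in[-M,M]$, chosen so that $a_1=x$ and the empirical distributions tend to $\mu_{\mathbf A}$ and $\mu_{\mathbf B}$. The derivative $\partial\Phi_p/\partial a_1$ equals $\sum_k(\partial_k\Psi_N)\,kx^{k-1}$, which tends to $p_{\mathbf A}'(x)$. It also equals $\mathbb E[p'(\mathbf Q)]_{11}$, whose modulus is at most $\|p'\|_{[2M]}$. Thus $\|p_{\mathbf A}'\|_{[M]}\le\|p'\|_{[2M]}$, and the same holds for $p_{\mathbf B}$. By (1), the limit in (23) is at most $2K\|p'\|_{[2M]}^2$. This proves (b).

## Appendix F: Proof of Proposition 4

For a polynomial, both assertions follow from Definition 1 for $\mathbf Q$ and the method of moments. Let $\chi$ be smooth, compactly supported, and equal to one on $[-2M,2M]$. By (22), multiplying a polynomial or the bounded function $f$ by $\chi$ changes its LSS by $o(1)$ in $L^2$. So both assertions hold for every $\chi p$, and it suffices to prove them for $\chi f$.

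Smooth functions are dense in $H^s$, and multiplication by $\chi$ is bounded on $H^s$. On the support of $\chi$, a smooth function can be approximated by polynomials together with any finite number of derivatives. Hence there are polynomials $p_j$ with $\chi p_j\to\chi f$ in $H^s$.

By (6), the centered LSS of $\chi p_j$ converges in $L^2$ to that of $\chi f$, uniformly in $N$. Convergence in $H^s$ implies convergence in $C^1$, so Proposition 3(b) gives $\rho_{\mathbf Q}(p_j,p_j)\to\rho_{\mathbf Q}(f,f)$. Let first $N\to\infty$ and then $j\to\infty$ in the variances and the characteristic functions. This proves both assertions.
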